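\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\zd}{z^{\dagger}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{On the boundedness of Zamolodchikov--Faddeev operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the creation operators $\zd(\psi)$ of the Zamolodchikov--Faddeev
algebra with a smooth unitary scattering matrix $S$, in the Fock
representation. We prove that $\zd(\psi)$ is bounded for all compactly
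supported $\psi$ if and only if the partial trace of $S(0)$ is negative
definite. In the second part we determine $\|\zd(\psi)\|$, up to constant
factors and for all $\psi\in L^2$, for a class of scalar scattering functions
which contains the sinh-Gordon and Lieb--Liniger ones, and for the $O(N)$
$\sigma$-models. In particular, the wedge-local fields of the sinh-Gordon model
and of the $O(N)$ $\sigma$-models, so far treated as unbounded operators, are
bounded for every Schwartz test function.
\end{abstract}

\section*{Introduction}
One of the first questions about a system of commutation relations is whether
its generators act by bounded operators. The two classical systems give opposite
answers. For the canonical anticommutation relations (CAR) one has
$\|a^*(\psi)\|=\|\psi\|$, which expresses the Pauli principle. For the canonical
commutation relations (CCR) every non-zero creation operator is unbounded.

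Both are special cases of the Zamolodchikov--Faddeev relations \cite{ZZ}. For one
species of particles these read
\begin{equation}\label{zf}
\begin{aligned}
z(\theta)z(\theta')&=S(\theta-\theta')\,z(\theta')z(\theta),\\
z(\theta)\zd(\theta')&=S(\theta'-\theta)\,\zd(\theta')z(\theta)+\delta(\theta-\theta'),
\end{aligned}
\end{equation}
where $S(-\theta)=\overline{S(\theta)}=S(\theta)^{-1}$. For several species, $S$
is a unitary solution of the Yang--Baxter equation. The Fock representation was
constructed by A.~Liguori and M.~Mintchev \cite{LM}. It is the basis of the
operator-algebraic construction of integrable quantum field theories, which
starts from the wedge-local fields $\phi=\zd+z$ of B.~Schroer and G.~Lechner, see
\cite{Sch,L03,L08,LS,AL}. Typical scattering functions are those of the
sinh-Gordon and Lieb--Liniger models,
\begin{equation}\label{examples}
\frac{\sinh\theta-i\sin b}{\sinh\theta+i\sin b},\quad 0<b<\pi,
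\qquad\text{and}\qquad
\frac{\theta-ic}{\theta+ic},\quad c>0.
\end{equation}
They take the fermionic value $-1$ at $\theta=0$ and tend to the bosonic value
$+1$ at infinity. The problem we solve is to decide on which side of the above
alternative such relations lie.

The known criteria do not decide this. M.~Bo\.zejko and R.~Speicher \cite{BS}
proved boundedness for braided relations whose coefficient operator $T$ has norm
less than one, whereas for (\ref{zf}) the operator $T$ is unitary. Their results
also cover discrete relations $a_ia_j^*=q_{ij}a_j^*a_i+\delta_{ij}$ with
$q_{ii}=-1$. There each generator has norm one, so that
$\|a^*(\psi)\|\le\|\psi\|_{\ell^1}$, see \cite{BLW}. This argument does not apply
to continuous $\theta$, since $z(\theta)$ is only a distribution. The condition
$S(0)=-1$ is often read as an exclusion principle for equal momenta, cf.\
\cite{IK}, but that statement concerns a set of measure zero and gives no norm
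estimate.

For non-constant $S$ the question is discussed in \cite[Sec.~4.1]{Lth}, with the
conclusion that the operators are unbounded in general. The estimate proved there
is the bosonic one,
\begin{equation}\label{number}
\|\zd(\psi)\Phi\|\le\sqrt{n+1}\,\|\psi\|\,\|\Phi\|
\quad\text{for $n$-particle vectors }\Phi .
\end{equation}
Later papers, e.g., \cite{L08,BC,CT}, handle $\zd(\psi)$ and $\phi(f)$ as
unbounded operators, and (\ref{number}) is still the estimate given for
$\|T\|=1$ in \cite{CL}. We know of no earlier bound independent of $n$, for any
$\psi\neq0$, for either of the functions (\ref{examples}).

In Section \ref{sec1} we treat general exchange matrices $R(x,y)$, $x,y\in\R^m$,
with any finite number of species. Under a mild regularity assumption on the
diagonal we prove, see Theorem \ref{th1}, that $\zd(\psi)$ is bounded for all
compactly supported $\psi$ if and only if the partial trace of $R(x,x)$ is
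negative definite for all $x$. For (\ref{zf}) the condition is just $S(0)=-1$.

In Section \ref{sec2} we turn to integrable models and to arbitrary $\psi\in L^2$.
It is shown in Sec.\ \ref{sec21} that for the functions (\ref{examples}) and for
the $O(N)$ $\sigma$-models
\[
\|\zd(\psi)\|\asymp\sum_{j\in\mathbb{Z}}\Bigl(\int_j^{j+1}\|\psi(\theta)\|^2\,d\theta\Bigr)^{1/2},
\]
where $\asymp$ means inequalities in both directions with positive constants
independent of $\psi$. So the conclusion of \cite{Lth} is correct for generic
$\psi\in L^2$, but the wave functions which enter the fields give bounded
operators. We deduce in Sec.\ \ref{sec22} that the wedge-local fields are bounded
whenever the partial trace of $S(0)$ is negative definite. In a scalar model, a
one-particle state can be created from the vacuum by a bounded operator localized
in a wedge if and only if $S(0)=-1$.

The upper bounds are obtained by averaging the inequality
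$z(\psi)\zd(\psi)\ge0$ over modulations of $\psi$. This multiplies $S$ by a
positive definite function, and we construct such a function, as a geometric
series, which compensates for the deviation of $S$ from $S(0)$. Weighting
commutation relations by a positive semidefinite matrix is also the idea behind
the Lov\'asz bound for finite families of commuting or anticommuting observables
\cite{HO,GHG}. A related phenomenon is the boundedness of smeared chiral vertex
operators of small charge, proved in \cite{Reh} by comparison with the free
fermion.

\section{\label{sec1}The operators $\zd(\psi)$ for a general exchange matrix}
\subsection{\label{sec11}The Fock representation}
Here we fix the notation and recall the construction of \cite{LM}. Let
$\cK=\mathbb{C}^d$, with orthonormal basis $e_1,\dots,e_d$, and let
$\cH=L^2(\R^m,\cK)$. Scalar products are antilinear in the first argument. For an
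operator $X$ on a tensor square, $X_j$ denotes its action on the factors $j,j+1$
of a tensor power. We write $F$ for the flip on $\cK\otimes\cK$ and $\tr_1$ for
the partial trace over the first factor.

\begin{definition}\upshape
An \emph{exchange matrix} is a continuous function $R$ on $\R^m\times\R^m$, with
values in the unitary operators on $\cK\otimes\cK$, such that $R(y,x)=R(x,y)^*$
and
\[
R(x,y)_1R(x,w)_2R(y,w)_1=R(y,w)_2R(x,w)_1R(x,y)_2 .
\]
It is \emph{of Wiener class} if, in some neighbourhood of each point $(x,x)$, its
entries coincide with Fourier transforms of finite complex measures on $\R^{2m}$.
\end{definition}

An exchange matrix which is smooth near the diagonal is of Wiener class, as one
sees by multiplying it by a cut-off function. Anyonic exchange factors, which jump
on the diagonal, are not considered in this paper.

The formula $(T\Psi)(x,y)=R(x,y)\Psi(y,x)$ defines a self-adjoint unitary on
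$\cH\otimes\cH$ with $T_1T_2T_1=T_2T_1T_2$. Hence $T_1,\dots,T_{n-1}$ generate a
unitary representation of the symmetric group $\mathfrak{S}_n$ on
$\cH^{\otimes n}$. Its mean $P_n$ is the projection onto the subspace $\cF_n$ of
invariant vectors. The Fock space is $\cF=\bigoplus_{n\ge0}\cF_n$, where
$\cF_0=\mathbb{C}\Omega$, and
\[
\zd(\psi)\Phi=\sqrt{n+1}\,P_{n+1}(\psi\otimes\Phi),\qquad \psi\in\cH,\ \Phi\in\cF_n .
\]
The adjoint of this map is $z(\psi)\colon\cF_{n+1}\to\cF_n$, and $z(\psi)\Omega=0$.
The choices $R=F$ and $R=-F$ give the CCR and the CAR, while $d=m=1$ and
$R(x,y)=S(y-x)$ give (\ref{zf}). We put
\[
\|\zd(\psi)\|=\|z(\psi)\|:=\sup_n\bigl\|\zd(\psi)|_{\cF_n}\bigr\|\in[\,\|\psi\|,\infty\,].
\]
By (\ref{number}), this is a supremum of continuous seminorms on $\cH$. We shall
compare it with
\[
\|\psi\|_{2,1}:=\sum_{j\in\mathbb{Z}^m}\bigl\|\psi\,1_{j+[0,1)^m}\bigr\|\in[0,\infty].
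\]

\subsection{\label{sec12}The criterion of boundedness}
The main estimate is split into three lemmas, for which we need an order on
kernels. By a \emph{kernel} we mean a bounded continuous function $K(y,x)$ with
values in the $d\times d$ matrices. If $\cL$ is a Hilbert space and
$\eta\in L^1(\R^m,\cK\otimes\cL)$, put
\[
K[\eta]=\iint\bigl\langle\eta(y),(K(y,x)\otimes1)\eta(x)\bigr\rangle\,dx\,dy .
\]
We write $K\succeq K'$ on $U\subset\R^m$ if $(K-K')[\eta]\ge0$ for all $\cL$ and all
$\eta$ vanishing outside $U$. The constant kernel equal to the identity matrix is
denoted by $\one$, so that $\one[\eta]=\|\int\eta\|^2$.

By a \emph{positive definite function} we mean a function
$k(x)=\int e^{i\xi\cdot x}\,d\mu(\xi)$ with a finite positive measure $\mu$. These
functions are closed under products, and under sums $\sum k_j$ with
$\sum k_j(0)<\infty$. Let $kK$ be the kernel $k(x-y)K(y,x)$. With
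$\eta_\xi(x)=e^{i\xi\cdot x}\eta(x)$, Fubini's theorem gives
\begin{equation}\label{mod}
(kK)[\eta]=\int K[\eta_\xi]\,d\mu(\xi).
\end{equation}
In particular, multiplication by $k$ preserves the relation $\succeq$ on $U$.

The kernel which governs the problem is
\[
M(y,x):=-\tr_1R(x,y).
\]
It satisfies $M(y,x)^*=M(x,y)$, so $M[\eta]$ is always real.

\begin{lemma}\label{lem1}
Let $u\in L^2(\R^m)$ and $\Phi\in\cF_n$, $n\ge1$. Regard $\Phi$ as an
$L^2$-function of its first variable with values in
$\cK\otimes\cH^{\otimes(n-1)}$, and put
$\eta(x)=\sqrt n\,\overline{u(x)}\,\Phi(x)$. Then $\eta$ is integrable, and
\begin{align}
\one[\eta]&=\sum_{i=1}^d\|z(ue_i)\Phi\|^2,\label{id1}\\
M[\eta]&=d\,\|u\|^2\|\Phi\|^2-\sum_{i=1}^d\|\zd(ue_i)\Phi\|^2 .\label{id2}
\end{align}
\end{lemma}
\begin{proof}
Integrability follows from the Cauchy--Schwarz inequality. By the definition of
$z$ one has $\int\eta=\sum_ie_i\otimes z(ue_i)\Phi$, which gives (\ref{id1}).

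The vector $\Xi_i=ue_i\otimes\Phi$ is fixed by $T_2,\dots,T_n$. The decomposition of
$\mathfrak{S}_{n+1}$ into cosets therefore gives
\[
(n+1)P_{n+1}\Xi_i=(1+T_1+T_2T_1+\dots+T_n\cdots T_1)\,\Xi_i ,
\]
and so
\[
\|\zd(ue_i)\Phi\|^2=(n+1)\langle\Xi_i,P_{n+1}\Xi_i\rangle
=\|u\|^2\|\Phi\|^2+n\langle\Xi_i,T_1\Xi_i\rangle .
\]
Here
\[
n\langle\Xi_i,T_1\Xi_i\rangle
=n\iint\overline{u(x)}\,u(y)\,
\bigl\langle e_i\otimes\Phi(y),\,R(x,y)_1\,(e_i\otimes\Phi(x))\bigr\rangle\,dx\,dy .
\]
The sum of these expressions over $i$ equals $-M[\eta]$.
\end{proof}

For $d=1$ and $R=-1$ one has $M=\one$, and Lemma \ref{lem1} is the usual proof
that the CAR are bounded. In general one does not have $M\succeq c\one$ with
$c>0$. The next lemma shows that a weaker inequality is enough.

\begin{lemma}\label{lem2}
Let $U\subset\R^m$ be open. Suppose that $kM\succeq c\one$ on $U$ for a positive
definite function $k$ and some $c>0$. Then every $\psi\in\cH$ vanishing outside $U$
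satisfies
\[
\|\zd(\psi)\|\le d\,\sqrt{k(0)/c}\;\|\psi\| .
\]
\end{lemma}
\begin{proof}
Take $u$, $\Phi$, $\eta$ as in Lemma \ref{lem1}, with $u$ vanishing outside $U$.
Replacing $u(x)$ by $e^{-i\xi\cdot x}u(x)$ does not change $\|u\|$ and replaces
$\eta$ by $\eta_\xi$. So (\ref{id2}) gives $M[\eta_\xi]\le d\|u\|^2\|\Phi\|^2$ for
every $\xi$. By (\ref{id1}) and (\ref{mod}),
\[
c\sum_i\|z(ue_i)\Phi\|^2=c\,\one[\eta]\le(kM)[\eta]\le d\,k(0)\,\|u\|^2\|\Phi\|^2 .
\]
The constant does not depend on $n$, hence
$\|z(ue_i)\|\le\sqrt{dk(0)/c}\,\|u\|$. Finally, write $\psi=\sum_iu_ie_i$ and use
$\sum_i\|u_i\|\le\sqrt d\,\|\psi\|$.
\end{proof}

It remains to construct $k$.

\begin{lemma}\label{lem3}
Let $R$ be of Wiener class, let $M(x_0,x_0)\ge c>0$, and let $0<\varepsilon<1$. Then
there are an open neighbourhood $U$ of $x_0$ and a positive definite function $k$
such that $k(0)\le(1-\varepsilon)^{-1}$ and $kM\succeq c\one$ on $U$.
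\end{lemma}
\begin{proof}
We may assume that $x_0=0$. Put $E=M-M(0,0)$. The first step is Wiener's classical
localization argument. For $w\in\R^{2m}$ near $0$ one has
$E(w)=\int e^{i\tau\cdot w}\,d\nu(\tau)$, where $\nu$ is a finite matrix-valued
measure and $\nu(\R^{2m})=E(0)=0$. Choose $\rho\in L^1(\R^{2m})$ such that
$\int e^{i\tau\cdot w}\rho(\tau)\,d\tau=1$ for $w$ near $0$. The functions
$\rho_\delta(\tau)=\delta^{2m}\rho(\delta\tau)$, $\delta>0$, have the same property,
so the Fourier transform of $\rho_\delta*\nu$ also equals $E$ near $0$. Since
\[
(\rho_\delta*\nu)(\tau)=\int\bigl(\rho_\delta(\tau-\tau')-\rho_\delta(\tau)\bigr)\,d\nu(\tau'),
\]
dominated convergence gives
\[
\int\|(\rho_\delta*\nu)(\tau)\|\,d\tau
\le\int\|\rho(\,\cdot-\delta\tau')-\rho\|_{L^1}\,d|\nu|(\tau')\longrightarrow0,
\qquad\delta\to0 .
\]
Fixing a small $\delta$, we get an open neighbourhood $U$ of $0$ and a
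matrix-valued function $G$ such that
\[
E(y,x)=\iint e^{i(\xi\cdot x-\zeta\cdot y)}G(\xi,\zeta)\,d\xi\,d\zeta,\quad x,y\in U,
\qquad\iint\|G\|\le c\,\varepsilon .
\]

Define a positive measure $\mu$ and a positive definite function $p$ by
\[
d\mu(\xi)=\frac1{2c}\Bigl(\int\bigl(\|G(\xi,\zeta)\|+\|G(\zeta,\xi)\|\bigr)\,d\zeta\Bigr)d\xi,
\qquad p(x)=\int e^{i\xi\cdot x}\,d\mu(\xi).
\]
Then $p(0)\le\varepsilon$. Let $\eta$ vanish outside $U$, and put
$\widehat\eta(\xi)=\int\eta_\xi$. The inequality $2ab\le a^2+b^2$ and (\ref{mod})
yield
\[
|E[\eta]|
=\Bigl|\iint\bigl\langle\widehat\eta(\zeta),(G(\xi,\zeta)\otimes1)\widehat\eta(\xi)\bigr\rangle\,d\xi\,d\zeta\Bigr|
\le c\int\|\widehat\eta(\xi)\|^2\,d\mu(\xi)=c\,(p\one)[\eta].
\]
The constant kernel $M(0,0)$ dominates $c\one$. Consequently
\[
M\succeq c\,(1-p)\one\quad\text{on }U .
\]
The series $k=\sum_{j\ge0}p^j$ converges uniformly to a positive definite function
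with $k(0)\le(1-\varepsilon)^{-1}$ and $k(1-p)=1$. Multiplying the last inequality
by $k$ we obtain $kM\succeq c\one$ on $U$.
\end{proof}

For the converse we use the classification of involutive $R$-matrices by
G.~Lechner, U.~Pennig and S.~Wood \cite[Theorems 1 and 2, Sec.~4]{LPW}, in the
following form. Let $R_0$ be a self-adjoint unitary on $\cK\otimes\cK$ satisfying
the braid relation. Then there are an orthogonal decomposition
$\cK=\bigoplus_l\cK_l$ into non-zero subspaces and signs $\epsilon_l=\pm1$ with the
following property. Let $\widetilde R_0$ act as $\epsilon_l$ on
$\cK_l\otimes\cK_l$ and as $F$ on $\cK_l\otimes\cK_{l'}$, $l\ne l'$. Then $R_0$ and
$\widetilde R_0$ generate equivalent representations of $\mathfrak{S}_n$ for every
$n$, and $\tr_1R_0$ is similar to
\[
\tr_1\widetilde R_0=\bigoplus_l\epsilon_l\,(\dim\cK_l)\,1_{\cK_l}.
\]
(In \cite{LPW} the trace is taken over the second factor. This makes no
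difference, because $R_0$ and $FR_0F$ generate equivalent representations.)

\begin{theorem}\label{th1}
For an exchange matrix $R$ of Wiener class the following conditions are
equivalent.
\begin{enumerate}
\item[\rm(i)] The operator $\zd(\psi)$ is bounded for every compactly supported
$\psi\in\cH$.
\item[\rm(ii)] The matrix $\tr_1R(x,x)$ is negative definite for every $x$.
\item[\rm(iii)] For every $x$ there is an $n$ such that no non-zero vector of
$\cK^{\otimes n}$ is fixed by all of $R(x,x)_1,\dots,R(x,x)_{n-1}$.
\end{enumerate}
If they hold and $R(x,y)=S(y-x)$, then there is a constant $C$ such that
\begin{equation}\label{upper}
\|\zd(\psi)\|\le C\,\|\psi\|_{2,1},\qquad\psi\in\cH .
\end{equation}
\end{theorem}
\begin{proof}
Assume (ii). A compact set is covered by finitely many neighbourhoods $U$ as in
Lemma \ref{lem3}. Splitting $\psi$ accordingly and applying Lemma \ref{lem2}, we get
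(i). If $R(x,y)=S(y-x)$, then $kM$ is translation invariant, so the inequality
$kM\succeq c\one$ holds on all translates of one neighbourhood $U$. Hence
$\|\zd(\psi)\|\le C\|\psi\|$ for $\psi$ supported in any unit cube, with one
constant $C$. Summing over the cubes on each $\cF_n$ gives (\ref{upper}).

Assume (i) and fix $x$. By the uniform boundedness principle, applied to the maps
$\psi\mapsto\zd(\psi)|_{\cF_n}$, there is a $C$ such that
$\|z(\psi)\|\le C\|\psi\|$ for all $\psi$ supported in the unit ball around $x$.
Let $v\in\cK^{\otimes n}$ be a unit vector fixed by all $R(x,x)_j$. Let $u_\delta$ be
the $L^2$-normalized indicator function of the ball of radius $\delta<1$ around
$x$, and put $\Phi_\delta=u_\delta^{\otimes n}\,v$. Since $R$ is continuous,
$\|T_j\Phi_\delta-\Phi_\delta\|\to0$ for each $j$ as $\delta\to0$, and therefore
$\|P_n\Phi_\delta-\Phi_\delta\|\to0$. By (\ref{id1}),
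\[
dC^2\ge\sum_i\|z(u_\delta e_i)P_n\Phi_\delta\|^2
=n\,\Bigl\|\int u_\delta(y)\,(P_n\Phi_\delta)(y)\,dy\Bigr\|^2\longrightarrow n .
\]
So there is no such $v$ when $n>dC^2$, which proves (iii).

Finally, suppose that (ii) fails at $x$, and apply the classification to
$R_0=R(x,x)$. Then $\epsilon_l=1$ for some $l$. For $0\neq v\in\cK_l$, the vector
$v^{\otimes n}$ is invariant in the representation generated by $\widetilde R_0$.
Hence the representation generated by $R_0$ has non-zero invariant vectors for
all $n$, and (iii) fails.
\end{proof}

\begin{remark}
Condition (ii) holds if $R(x,x)=-1$ or $R(x,x)=-F$, since $\tr_11=d$ and
$\tr_1F=1$. For $d=1$ and $R(x_0,x_0)=-1$, Lemmas \ref{lem2} and \ref{lem3} show
that $\|\zd(\psi)\|/\|\psi\|\to1$ as the support of $\psi$ shrinks to $x_0$. Thus
the Pauli bound on the occupation number of a mode is recovered in the limit,
uniformly in the number of particles.
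\end{remark}

\section{\label{sec2}The operators $\zd(\psi)$ in integrable models}
From now on $m=1$ and $R(x,y)=S(y-x)$.

\subsection{\label{sec21}Description of the bounded creation operators}
Our aim here is to find all $\psi$ for which $\zd(\psi)$ is bounded. We begin with
$d=1$, where $S(0)=\pm1$. Both lower bounds that we need come from one family of
trial vectors.

\begin{lemma}\label{lem4}
Let $d=1$, and let $E_1,\dots,E_N\subset\R$ be disjoint non-empty measurable sets.
Put
\[
s_{ij}=\sup_{x\in E_j,\ y\in E_i}|R(x,y)-1|^2,\qquad
\Lambda=\max_j\sum_{i<j}s_{ij}.
\]
Then for every $\psi\in L^2(\R)$
\[
\|\zd(\psi)\|\ge\frac{\sqrt3}{4}\,e^{-\Lambda/4}\sum_{j=1}^N\|\psi1_{E_j}\| .
\]
\end{lemma}
\begin{proof}
Discarding some of the sets, we may assume that $\psi1_{E_j}\ne0$ for all $j$. Let
$g_j$ be functions with $|g_j|=|\psi|1_{E_j}/\|\psi1_{E_j}\|$. Their phases will be
chosen at the end. For $A=\{j_1<\dots<j_n\}\subset\{1,\dots,N\}$ put
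\[
\Phi_A=\sqrt{n!}\,P_n(g_{j_1}\otimes\dots\otimes g_{j_n}),\qquad\Phi_\emptyset=\Omega .
\]
The $n!$ terms produced by $P_n$ have disjoint supports. Hence $\Phi_A$ is a unit
vector, it equals $(n!)^{-1/2}g_{j_1}\otimes\dots\otimes g_{j_n}$ on
$E_{j_1}\times\dots\times E_{j_n}$, and it vanishes unless there is exactly one
variable in each $E_j$, $j\in A$. It follows that the $\Phi_A$ are orthonormal, and
that $\langle\Phi_B,\zd(\psi)\Phi_A\rangle=0$ unless $B=A\cup\{j\}$ with $j\notin A$.

For such $B$, and $y=(y_1,\dots,y_n)$,
\[
\langle\Phi_B,\zd(\psi)\Phi_A\rangle
=\sqrt{n+1}\iint\overline{\Phi_B(x,y)}\,\psi(x)\,\Phi_A(y)\,dx\,dy .
\]
Since $|R|=1$, the integrand is symmetric in $y$. So the integral is $n!$ times the
integral over $E_j\times E_{j_1}\times\dots\times E_{j_n}$. On this set we use
\[
\Phi_B(x,y)=R(x,y_1)\cdots R(x,y_r)\,\Phi_B(y_1,\dots,y_r,x,y_{r+1},\dots,y_n),
\]
where $r$ is the number of elements of $A$ smaller than $j$. The result is
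\[
\langle\Phi_B,\zd(\psi)\Phi_A\rangle
=\int\overline{g_j}\,\psi\prod_{i\in A,\ i<j}\rho_i\;dx,
\qquad\rho_i(x):=\int\overline{R(x,y)}\,|g_i(y)|^2\,dy .
\]
The functions $\rho_i$ do not depend on the phases of the $g_i$.

Now consider the unit vector
$\Phi=\sum_A(1/4)^{|A|/2}(3/4)^{(N-|A|)/2}\,\Phi_A$. Summing first over the sets $A$
which do not contain a given $j$, we find
\[
\langle\Phi,\zd(\psi)\Phi\rangle
=\frac{\sqrt3}{4}\sum_{j=1}^N\int\overline{g_j}\,\psi\prod_{i<j}\frac{3+\rho_i}{4}\;dx .
\]
Choose the phase of $g_j$ so that the $j$-th integrand is non-negative. For
$x\in E_j$ one has $1-\operatorname{Re}\rho_i(x)\le s_{ij}/2$. As $s_{ij}\le4$, this
gives
\[
\Bigl|\frac{3+\rho_i(x)}{4}\Bigr|\ge1-\frac{s_{ij}}8\ge e^{-s_{ij}/4}.
\]
Since $\int|g_j|\,|\psi|=\|\psi1_{E_j}\|$, the lemma follows.
\end{proof}

We apply the lemma first on small scales and then on large ones.

\begin{proposition}\label{prop1}
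Let $d=1$, let $S$ be Lipschitz continuous near $0$, and let $S(0)=1$. Then
$\zd(\psi)$ is unbounded for every $\psi\ne0$.
\end{proposition}
\begin{proof}
Choose an interval $I_0$ of length one with $a:=\|\psi1_{I_0}\|>0$. For every
integer $r\ge1$ it contains an interval $I$ of length $1/r$ with
$\|\psi1_I\|\ge a/\sqrt r$. Divide $I$ into $N=r^2$ intervals $E_j$ with
$\|\psi1_{E_j}\|=\|\psi1_I\|/r$. If $L$ is a Lipschitz constant of $S$ near $0$ and
$r$ is large, then $s_{ij}\le L^2/r^2$, so $\Lambda\le L^2$. Lemma \ref{lem4} gives
$\|\zd(\psi)\|\ge\frac{\sqrt3}{4}e^{-L^2/4}a\sqrt r$ for all large $r$.
\end{proof}

\begin{proposition}\label{prop2}
Let $d=1$, and suppose that
\begin{equation}\label{tail}
\sum_{j\in\mathbb{Z}}\ \sup_{|\theta-j|\le1}|S(\theta)-1|^2<\infty .
\end{equation}
Then there is a $c>0$ such that $\|\zd(\psi)\|\ge c\,\|\psi\|_{2,1}$ for all $\psi$.
\end{proposition}
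\begin{proof}
Apply Lemma \ref{lem4} to any finite family of intervals $[j,j+1)$,
$j\in\mathbb{Z}$. For every such family, $\Lambda$ is at most the sum in
(\ref{tail}).
\end{proof}

Consider now scalar functions of the form
\begin{equation}\label{class}
S(\theta)=S(\infty)+\int h(t)e^{it\theta}\,dt,\qquad
S(\infty)=\pm1,\quad|h(t)|\le C_0(1+|t|)^{-4}.
\end{equation}
The function $h$ is real, because $S(-\theta)=\overline{S(\theta)}$. Both functions
(\ref{examples}) have this form: for the first one $h$ is a Schwartz function, and
for the second one $h(t)=-2ce^{-ct}1_{t>0}$. The class (\ref{class}) is closed under
products and under change of sign.

\begin{theorem}\label{th2}
Let $d=1$, and let $S$ be of the form {\rm(\ref{class})}.
\begin{enumerate}
\item[\rm(a)] If $S(0)=1$, then $\|\zd(\psi)\|=\infty$ for every $\psi\ne0$.
\item[\rm(b)] If $S(0)=-1$ and $S(\infty)=1$, then
$\|\zd(\psi)\|\asymp\|\psi\|_{2,1}$.
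\item[\rm(c)] If $S(0)=S(\infty)=-1$, then $\|\zd(\psi)\|\asymp\|\psi\|$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (\ref{class}), $S$ is continuously differentiable and $R$ is of Wiener class. So
(a) follows from Proposition \ref{prop1}, and the upper bound in (b) from Theorem
\ref{th1}. In case (b), the Plancherel theorem shows that $S-1$ and $S'$ belong to
$L^2(\R)$. The Sobolev inequality on the intervals $[j-1,j+1]$ then implies
(\ref{tail}), and Proposition \ref{prop2} gives the lower bound.

In case (c) only the upper bound needs a proof. We construct a function $k$ for
which Lemma \ref{lem2} applies with $U=\R$. Here $\int h=0$ and
\[
M(y,x)=1-\int h(t)e^{it(y-x)}\,dt .
\]
By dominated convergence there is an $\varepsilon\in(0,1]$ such that
\[
\int|h(s)|\bigl((1+\varepsilon|s|)^2-1\bigr)\,ds\le\frac12 .
\]
Put $w(t)=2C_0(1+\varepsilon|t|)^{-2}$, so that $|h|\le w/2$. The ratio
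$w(t-s)/w(t)$ lies between $(1+\varepsilon|s|)^{-2}$ and $(1+\varepsilon|s|)^2$. Hence
\[
|(h*w)(t)|=\Bigl|\int h(s)\bigl(w(t-s)-w(t)\bigr)\,ds\Bigr|\le\frac{w(t)}2 .
\]
For the positive definite function $k(x)=1+\int w(t)e^{-itx}\,dt$ we get
\[
(kM)(y,x)-1=\int(w-h-h*w)(t)\,e^{it(y-x)}\,dt,
\]
and $w-h-h*w\ge0$. By (\ref{mod}), $kM\succeq\one$ on $\R$.
\end{proof}

The same answer as in (b) holds for the $O(N)$ $\sigma$-model, $N\ge3$. Here $d=N$,
and the $S$-matrix of \cite{ZZ}, see also \cite{LS,AL}, is
\[
S(\theta)=\sigma_1(\theta)\,N\Pi+\sigma_2(\theta)\,F+\sigma_3(\theta)\,1,
\]
where $\Pi$ is the projection onto the line spanned by $\sum_ie_i\otimes e_i$. With
$\nu=1/(N-2)$, the coefficients are
\begin{gather*}
\sigma_2(\theta)=Q(\theta)Q(i\pi-\theta),\qquad
\sigma_3(\theta)=-\frac{2\pi i\nu}{\theta}\,\sigma_2(\theta),\qquad
\sigma_1(\theta)=\sigma_3(i\pi-\theta),\\
Q(\theta)=\frac{\Gamma(\nu-\frac{i\theta}{2\pi})\,\Gamma(\frac12-\frac{i\theta}{2\pi})}
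{\Gamma(\frac12+\nu-\frac{i\theta}{2\pi})\,\Gamma(-\frac{i\theta}{2\pi})}.
\end{gather*}
This $S$ is smooth on $\R$, and $S(0)=-1$.

\begin{proposition}\label{prop3}
In the $O(N)$ $\sigma$-model, $\|\zd(\psi)\|\asymp\|\psi\|_{2,1}$.
\end{proposition}
\begin{proof}
The upper bound is (\ref{upper}). Let $v=(e_1+ie_2)/\sqrt2$. Then
$\Pi(v\otimes v)=0$, so $v\otimes v$ is an eigenvector of $S(\theta)$ with eigenvalue
$s(\theta)=\sigma_2(\theta)+\sigma_3(\theta)$. The maps $\Phi\mapsto\Phi\,v^{\otimes n}$
embed the Fock space of the scalar function $s$ isometrically into $\cF$, and they
intertwine $\zd(u)$ with $\zd(uv)$. By Stirling's formula,
$s(\theta)=1+O(1/|\theta|)$ as $\theta\to\pm\infty$. So Proposition \ref{prop2} gives
$\|\zd(uv)\|\ge c\|u\|_{2,1}$ for all $u\in L^2(\R)$.

For $g\in O(N)$ the operator $g\otimes g$ commutes with $S(\theta)$, hence
$\|\zd(g\psi)\|=\|\zd(\psi)\|$. The group $O(N)$ acts irreducibly on
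$\mathbb{C}^N$, so every $N\times N$ matrix is a linear combination of its elements.
Apply this to the matrices $\langle e_i,\cdot\,\rangle v$. For $\psi=\sum_iu_ie_i$ we
obtain $\|\zd(u_iv)\|\le C\|\zd(\psi)\|$, with $C$ depending only on $N$. Thus
$\|\psi\|_{2,1}\le\sum_i\|u_i\|_{2,1}\le NCc^{-1}\|\zd(\psi)\|$.
\end{proof}

\subsection{\label{sec22}The wedge-local fields are bounded}
Let $S$ be a two-particle $S$-matrix in the sense of \cite{L08,LS}. Thus $S$ is
bounded and continuous on the strip $0\le\operatorname{Im}\zeta\le\pi$ and analytic
in its interior, $S(y-x)$ is an exchange matrix, and $S$ satisfies crossing symmetry
and the covariance conditions listed there. The formula
$S(\zeta)=(S(\bar\zeta)^*)^{-1}$ continues $S$ analytically across the real axis, so
the exchange matrix is automatically of Wiener class.

Let $m_\alpha>0$ be the masses of the particles, and put
$p_\alpha(\theta)=m_\alpha(\cosh\theta,\sinh\theta)$. For a Schwartz function
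$f=(f_1,\dots,f_d)$ on two-dimensional Minkowski space, the field is defined on
vectors with finitely many particles by
\[
\phi(f)=\zd(f^+)+z(Jf^-),\qquad
f^\pm_\alpha(\theta)=\frac1{2\pi}\int f_\alpha(a)\,e^{\pm ip_\alpha(\theta)\cdot a}\,d^2a .
\]
Here $(J\psi)_\alpha=\overline{\psi_{\bar\alpha}}$, and $\alpha\mapsto\bar\alpha$ is
charge conjugation. These fields are polarization-free generators in the sense of
\cite{BBS}: they are localized in wedges, and $\phi(f)\Omega$ is a one-particle
vector.

\begin{theorem}\label{th3}
If $\tr_1S(0)$ is negative definite, then all operators $\phi(f)$ are bounded, and
\[
\|\phi(f)\|\le C\sum_\alpha\|\partial_0f_\alpha\|_{L^1(\R^2)},
\]
where $\partial_0$ is the time derivative and $C$ depends only on $S$ and the
masses. This applies to the sinh-Gordon model and to the $O(N)$ $\sigma$-models. If
$d=1$ and $S(0)=1$, then every non-zero $\phi(f)$ is unbounded.
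\end{theorem}
\begin{proof}
Integration by parts gives
\[
|f_\alpha^\pm(\theta)|\le\frac{\|\partial_0f_\alpha\|_{L^1}}{2\pi m_\alpha\cosh\theta}.
\]
Since $\|1/\cosh\|_{2,1}<\infty$, the estimate follows from (\ref{upper}).

Conversely, the restrictions of $\zd(f^+)$ and $z(Jf^-)$ to $\cF_n$ are the blocks
$\cF_n\to\cF_{n\pm1}$ of $\phi(f)$. So both operators are bounded if $\phi(f)$ is.
When $d=1$ and $S(0)=1$, Proposition \ref{prop1} then forces $f^+=f^-=0$.
\end{proof}

\begin{remark}
If $d>1$ and $\tr_1S(0)$ is not negative definite, Theorem \ref{th1} gives a
compactly supported $\psi\in\cH$ for which $\zd(\psi)$ is unbounded. We have not
shown that in this case some $\phi(f)$ is unbounded as well.
\end{remark}

For $d=1$ the alternative can be stated without reference to the fields. For real
$f$ the operator $\phi(f)=\zd(f^+)+z(f^+)$ is essentially self-adjoint. The wedge
algebra $\cM$ is the von Neumann algebra generated by the unitaries $e^{i\phi(f)}$,
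where $f$ is real and supported in the left wedge. Let $H\subset\cF_1$ be the closure
of the real linear space of the corresponding vectors $f^+$. It is known, see
\cite{L03,BL} and also \cite{CL}, that $\Omega$ is cyclic and separating for $\cM$,
that the Tomita operator of $(\cM,\Omega)$ preserves the particle number, and that
its space of fixed vectors in $\cF_1$ is $H$.

\begin{corollary}
Let $d=1$. The wedge algebra $\cM$ contains an operator $A$ with
$0\ne A\Omega\in\cF_1$ if and only if $S(0)=-1$.
\end{corollary}
\begin{proof}
If $S(0)=-1$, then the generators $\phi(f)$ are bounded by Theorem \ref{th3}. So they
belong to $\cM$, and $\phi(f)\Omega=f^+$.

Let $S(0)=1$, and let $A\in\cM$ satisfy $A\Omega\in\cF_1$. Then also
$A^*\Omega\in\cF_1$. Passing to real and imaginary parts, we may assume that $A=A^*$,
so that $\psi:=A\Omega\in H$. Choose real $f_j$ supported in the wedge with
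$f_j^+\to\psi$. The closure of $\phi(f_j)$ is affiliated with $\cM$. Hence, for
$B\in\cM'$ and $\Phi\in\cF_n$,
\[
\langle\phi(f_j)\Phi,B\Omega\rangle=\langle\Phi,Bf_j^+\rangle .
\]
By (\ref{number}) we can pass to the limit, and get
\[
\bigl\langle(\zd(\psi)+z(\psi))\Phi,B\Omega\bigr\rangle
=\langle\Phi,BA\Omega\rangle=\langle A\Phi,B\Omega\rangle .
\]
As $\cM'\Omega$ is dense, $\zd(\psi)+z(\psi)$ coincides with $A$ on every $\cF_n$.
Therefore $\zd(\psi)$ is bounded, and $\psi=0$ by Proposition \ref{prop1}.
\end{proof}

\end{document}
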